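\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Ir}{\mathcal{I}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\xr}{\mathcal{X}}
\newcommand{\Block}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sy}{\mathfrak{s}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norme}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

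\title{LAMN property for hypoelliptic diffusions:\\ the case of a general H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the Local Asymptotic Mixed Normality (LAMN) property for a diffusion sampled at the times $i/n$ of $[0,1]$, when its coefficients are smooth and satisfy H\"ormander's condition. Brackets of any length are allowed, and their ranks may vary. A parameter that raises the weight of the brackets by $\nu$ is normalized by $n^{(1+\nu)/2}$. The asymptotic information is the time integral of the Fisher information of a nilpotent tangent model, which is in general not Gaussian, and we determine its kernel. Under observability conditions the result extends to the case where some coordinates are hidden. For instance, the speed of a planar particle with Brownian heading has rate $n^{3/2}$, even if only its position is recorded.
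\end{abstract}

\noindent{\sc Keywords:} Hypoelliptic diffusions, parametric estimation, LAMN property, Malliavin calculus, nilpotent approximation, partial observation.

\medskip
\noindent{\sc AMS subject classification:} 62F12; 62M05; 60H07; 60J60.

\section{Statement of the problem and main results}
\subsection{Introduction}

~\indent{\bf Model.} Let $U\subset\R^d$ and $\Theta\subset\R^p$ be open sets, and let $V_0,\dots,V_m$ be smooth maps from $U\times\Theta$ to $\R^d$, viewed as vector fields on $U$. We study the Stratonovich equation
\begin{equation}\label{E:sde}
\dd X_t=V_0(X_t,\theta)\,\dd t+\sum_{j=1}^m V_j(X_t,\theta)\circ\dd B^j_t ,
\end{equation}
where $B$ is a Brownian motion and $X_0$ is a known point of $U$. The solution is supposed to remain in $U$ on $[0,1]$. The noise may be degenerate: we only ask for H\"ormander's bracket condition.

{\bf Observations.} Our main concern is the sample
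\[
\Or^n=(X_{i/n})_{1\le i\le n}.
\]
We also treat the non-Markovian sample $\Or^{n,\pi}=(\pi X_{i/n})_{1\le i\le n}$, where $\pi$ is the projection on the first $d'$ coordinates. In both cases the problem is to find the rates and the information that govern the estimation of $\theta$, by proving the LAMN property.

{\bf Motivation.} In many models the noise acts on a few coordinates and reaches the others through the dynamics. This is so for Langevin equations and neuronal models (Ditlevsen and Samson \cite{DS}), and for systems with memory (Iguchi, Beskos and Graham \cite{IBG}). In these examples a short increment, suitably rescaled, is nearly Gaussian. This fails as soon as a direction is reached only through a bracket that involves the noise twice. Such is the case for sub-Riemannian diffusions, and for the particle with constant speed and Brownian heading that is used in vision (Mumford \cite{Mum}) and in the physics of active matter (Bechinger et al.\ \cite{Bec}).

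{\bf Literature background.} The LAMN property yields lower bounds for the dispersion of estimators (Jeganathan \cite{Jeg}). For elliptic diffusions it is due to Dohnal \cite{Doh} in dimension one and to Gobet \cite{Gob} in any dimension. Gloter and Gobet \cite{GG} proved it for the local means of a scalar diffusion. Fukasawa and Ogihara \cite{FO} combined Malliavin calculus with Jeganathan's $\mathbf L^2$ regularity, which avoids lower bounds on densities. They covered degenerate diffusions for which one bracket with the drift is enough, with complete or partial data. Estimators for degenerate models are constructed in \cite{DS}, in Gloter and Yoshida \cite{GY} and, with one more layer of integration, in \cite{IBG}. All these works rest on a Gaussian approximation of the increments. To our knowledge, the LAMN property under the general H\"ormander condition has remained open.

Our method comes from \cite{GG}. There, the score of a rescaled block of data is written as the conditional expectation of a Skorohod integral and compared with the score of a limit model. Hidden states are dealt with by revealing them at sparse times, and by showing that the resulting likelihood is almost a function of the true data. We keep this scheme and remove its Gaussian ingredients. The Skorohod integral is built from a matrix indexed by brackets, borrowed from the gradient bounds of Kusuoka and Stroock \cite{KS3} and Kusuoka \cite{Kus}. The limit model is the nilpotent approximation (Rothschild and Stein \cite{RS}, Bella\"iche \cite{Bel}); see Habermann \cite{Hab} for a related use of rescaled Malliavin matrices. Finally, the explicit $\chi^2$ computation by which \cite{GG} discards the revealed states is replaced by an exchange argument between two copies of the hidden path, in the spirit of van den Berg \cite{vdB} and Sheffield \cite{She}.

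{\bf Outlook.} Two questions are not settled here. First, we do not construct estimators that attain the bounds. Second, when the ranks of the brackets vary, the information may concentrate near a Lebesgue null set. An example is $\dd X^1=\dd B^1$, $\dd X^2=(X^1-\theta)\dd B^2$. Our expansion still holds there, with $\nu=1$, but the information is zero, so that we only get an upper bound on the rate. Corollary \ref{C:generic} shows that the rates are generically exact when the ranks are constant.

\subsection{Main results}
We begin with an informal computation, which is made rigorous by Corollary \ref{C:examples}.

\begin{example}[Particle with Brownian heading]\label{ex:particle}
Let $X=(q,\varphi)\in\mathbb C\times\R$, $\theta=(\sigma,c)\in(0,\infty)^2$ and
\[
\dd q_t=c\,e^{\mathrm i\varphi_t}\dd t,\qquad \dd\varphi_t=\sigma\,\dd B_t .
\]
Over a time step $h$ we have, for a standard Brownian motion $W$,
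\[
\frac{\abs{q_h-q_0}}h= c-\frac{c\sigma^2h}2\Big\{\int_0^1W_s^2\dd s-\Big(\int_0^1W_s\dd s\Big)^2\Big\}+O_\PP(h^2).
\]
One step thus measures $c$ with an error of order $h=1/n$, and $n$ steps should give the rate $n^{3/2}$. The error is not Gaussian, and the support of the data depends on $c$.
\end{example}

Give the letter $0$ the weight $|0|=2$ and the letters $j=1,\dots,m$ the weight $|j|=1$. The weight $|\alpha|$ of a word is the sum of the weights of its letters. For words that do not start with $0$, define the {\em brackets} $V_\alpha$ by $V_{\alpha j}=[V_j,V_\alpha]$. Let $\Dr_r$ be the set of combinations of the brackets of weight at most $r$, with coefficients smooth in $(x,\theta)$. By the Jacobi identity,
\begin{equation}\label{E:filtration}
[\Dr_r,\Dr_s]\subset\Dr_{r+s},\qquad [V_0,\Dr_r]\subset\Dr_{r+2}.
\end{equation}
Fix $\theta_0\in\Theta$, and smooth vector fields $\T_1,\dots,\T_p$ on $\Theta$ that form a basis at $\theta_0$. In most applications $\T_l=\partial/\partial\theta_l$. The set $\Theta$ may be shrunk around $\theta_0$.

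\medskip
\noindent{\bf Assumption (H)}
\begin{enumerate}
\item[1)] At each point of $U\times\Theta$ the brackets span $\R^d$.
\item[2)] The integers $\nu_1,\dots,\nu_p\ge0$ satisfy $\T_lV_j\in\Dr_{|j|+\nu_l}$ for $0\le j\le m$.
\end{enumerate}
We call $\nu_l$ the {\em degree} of $\T_l$. If the brackets of weight at most $N$ span $\R^d$ everywhere, then 2) holds with $\nu_l=N-1$. It is then no restriction on the model, and one takes the degrees as small as possible. The local alternatives are
\[
\theta_n(u)=\exp\Big(\sum_ln^{-(1+\nu_l)/2}u_l\T_l\Big)\theta_0,\qquad u\in\R^p,
\]
where $\exp$ is the flow at time one. For the coordinate fields this is just $\theta_0+(n^{-(1+\nu_l)/2}u_l)_l$.

For a given observation, let $Z_n(u)$ be the density of the absolutely continuous part of its law under $\theta_n(u)$ with respect to its law under $\theta_0$. We say that the observation is {\em LAMN with information $\Ir$} if there are statistics $N_n,\Ir_n$ such that, under $\theta_0$ and for each $u$,
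\[
\log Z_n(u)=u\cdot N_n-\tfrac12u\cdot\Ir_nu+o_\PP(1),
\]
where $\Ir_n\to\Ir$ in probability and $N_n\to\Ir^{1/2}\mathcal N$ stably in law. Here $\mathcal N$ is a standard Gaussian vector independent of $B$. The invertibility of $\Ir$ is discussed separately.

To describe the information we need the tangent model at a point $x$. In this description all the fields are evaluated at $\theta_0$. Let $\Dr_r(x)\subset\R^d$ be the space of values of $\Dr_r$ at $x$, and put
\[
\g_r=\Dr_r(x)/\Dr_{r-1}(x),\qquad \g=\oplus_{r\ge1}\g_r .
\]
The class of $Z\in\Dr_r$ in $\g_r$ is written $[Z]_r$. Let $w_1,\dots,w_d$ be a list in which each $r$ appears $\dim\g_r$ times. We give weight $w_a$ to the variable $y_a$ and weight $2$ to $t$, and we set $\Delta_\ve y=(\ve^{w_a}y_a)_a$ and $Q=\sum_aw_a$.

The point $x$ is {\em regular} if there are fields $Z_a\in\Dr_{w_a}$, forming a basis at $x$, with the following property: near $x$, each element of $\Dr_r$ is a smooth combination of the $Z_a$ with $w_a\le r$, plus a field that is flat at $x$ (that is, vanishes to infinite order). This holds if the ranks $\dim\Dr_r(\cdot)$ are constant near $x$.

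Put $\bar V_0=\partial_t+V_0$ and $\bar V_j=V_j$ for $j\ge1$. A smooth function $f(t,z)$ has {\em order at least $r$} if $\bar V_{j_1}\cdots\bar V_{j_s}f(0,x)=0$ for all words of weight less than $r$, the empty one included. A {\em chart} at $x$ is a smooth map $\kappa(t,z)$ into $\R^d$, defined near $(0,x)$, such that $\partial_z\kappa(0,x)$ is invertible and each $\kappa_a$ has order at least $w_a$.

By Lemma \ref{L:chart} below, almost every point is regular, and charts exist at regular points. For $Z\in\Dr_r$, let $\widehat Z$ be the polynomial field whose $a$-th component is the part of weight $w_a-r$ in the Taylor series of $Z\kappa_a$ with respect to $(t,y)=(t,\kappa)$. Define $\widehat V_0$ in the same way from $\bar V_0$, with $r=2$. The {\em tangent model} at $x$, with parameter $v\in\R^p$, is
\begin{equation}\label{E:tangent}
\dd Y_t=\sum_{j=0}^m\Big(\widehat V_j+\sum_lv_l\,\widehat{\T_lV_j}\Big)(t,Y_t)\circ\dd W^j_t,\qquad Y_0=0 .
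\end{equation}
Here $W^0_t=t$, and $\T_lV_j$ is regarded as an element of $\Dr_{|j|+\nu_l}$. The equation of each coordinate involves only coordinates of lower weight, so that $Y$ is an explicit polynomial in iterated integrals of $W$. We denote by $I_1(x)$ the Fisher information matrix of the law of $Y_1$ at $v=0$. It is locally bounded in $x$ and does not depend on the chart (Propositions \ref{P:score} and \ref{P:tangent}).

\begin{thm}\label{T:main}
Under (H), the observation $\Or^n$ is LAMN with information
\[
\Ir=\int_0^1I_1(X_t)\,\dd t .
\]
\end{thm}

The kernel of $I_1(x)$ can be read from the coefficients. Writing $\odot$ for the symmetric product, define the {\em symbol} of $\T_l$ at $x$ by
\[
\sy_l(x)=[\T_lV_0]_{2+\nu_l}+\sum_{j=1}^m[\T_lV_j]_{1+\nu_l}\odot[V_j]_1\ \in\ \g\oplus\mathrm S^2\g .
\]
It is the part of weight $2+\nu_l$ of $\T_l\mathcal L$, where $\mathcal L=V_0+\frac12\sum_{j\ge1}V_j^2$ is the generator.

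\begin{thm}\label{T:kernel}
Under (H), at each regular point, $I_1(x)u=0$ if and only if $\sum_lu_l\sy_l(x)=0$.
\end{thm}

\begin{cor}\label{C:generic}
Assume (H)--1). Suppose that $U$ is connected, that the $V_j$ are analytic in $x$, and that the rank of each $\Dr_r$ is constant on $U\times\Theta$. There is an open dense set of points $\theta_0$ with the following property. If no direction $v\ne0$ satisfies $\partial_v\mathcal L\in\Dr_1$ at $\theta_0$, then the $\T_l$ and $\nu_l$ can be chosen so that (H) holds and $\Ir$ is a.s.\ positive definite.
\end{cor}

\begin{rem}
The excluded directions move the drift within the span of the noise. These are the changes covered by Girsanov's theorem, for which no rate is expected on a bounded time interval, even in the elliptic case.
\end{rem}

We turn to the partial observation $\Or^{n,\pi}$. Let $\hat p_x$ be the continuous density of $Y_1$ in the tangent model at $x$ with $v=0$. Given charts $\kappa_x$, put, for $z$ near $x$,
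\[
\pp_\ve(x,z)=\hat p_x\big(\Delta_\ve^{-1}\kappa_x(\ve^2,z)\big).
\]
This number measures how plausible a step from $x$ to $z$ is in time $\ve^2$. The following conditions concern $\theta_0$ only.

\medskip
\noindent{\bf Assumption (O)}
\begin{enumerate}
\item[1)] The ranks $\dim\Dr_r(x)$ are constant on $U$. There are charts $\kappa_x$, smooth in $x\in U$, whose first $d'$ components depend on $z$ only through $\pi z$.
\item[2)] The path $(X_t)_{t\le1}$ is a.s.\ a measurable function of $(\pi X_t)_{t\le1}$.
\item[3)] There is an integer $\ell\ge1$ and, for each compact set $K\subset U$, a radius $\varrho>0$ such that for every $\eta>0$ one can find $\eta'>0$ with the following property, for all small $\ve$. Let $(x_i)_{0\le i\le\ell}$ and $(\tilde x_i)_{0\le i\le\ell}$ lie in one ball of radius $\varrho$ centered in $K$, with $\pi x_i=\pi\tilde x_i$ for all $i$. If all the numbers $\pp_\ve(x_{i-1},x_i)$ and $\pp_\ve(\tilde x_{i-1},\tilde x_i)$ are at least $\eta$, then $\pp_\ve(x_0,\tilde x_1)\ge\eta'$.
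\end{enumerate}
Condition 3) says that one can cross between two plausible paths that produce the same data. It allows the densities to vanish.

As in \cite{GG}, we first enlarge the data. For a fixed integer $k$, the {\em augmented observation} is
\[
\Or^{n,k}=\Or^{n,\pi}\cup\{X_{bk/n}:\ 1\le b\le n/k\}\cup\{X_1\}.
\]
In particular $\Or^{n,1}=\Or^n$. Let $I_k(x)$ be the Fisher information at $v=0$ of $(\pi Y_1,\dots,\pi Y_{k-1},Y_k)$ in the model \eqref{E:tangent}.

\begin{thm}\label{T:augmented}
Under (H) and (O)--1), the observation $\Or^{n,k}$ is LAMN with information $k^{-1}\int_0^1I_k(X_t)\dd t$.
\end{thm}

\begin{thm}\label{T:hidden}
Under (H) and (O), the limit $I_\infty(x)=\lim_kI_k(x)/k$ exists, and the observation $\Or^{n,\pi}$ is LAMN with information $\int_0^1I_\infty(X_t)\dd t$.
\end{thm}

\begin{cor}\label{C:examples}
(a) In Example \ref{ex:particle}, the LAMN property holds with the rates $n^{1/2}$ for $\sigma$ and $n^{3/2}$ for $c$, whether one observes $(q,\varphi)$ or only $q$. In both cases the information is deterministic and positive definite.

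(b) Let $X=(q,q',\dots,q^{(\ell-1)})$, where $q$ is vector valued and
\[
\dd q^{(\ell-1)}_t=F(X_t,\theta)\dd t+\sigma(X_t,\theta)\dd B_t .
\]
Suppose that the coefficients are smooth, that $a=\sigma\sigma^\top$ is invertible, and that there is no explosion. Then $(q_{i/n})_i$ is LAMN with rate $n^{1/2}$ and information
\[
\Big(\frac12\int_0^1\tr\big(a^{-1}\partial_{\theta_l}a\;a^{-1}\partial_{\theta_{l'}}a\big)(X_t,\theta_0)\,\dd t\Big)_{l,l'}.
\]
Observing the whole of $X$ multiplies this matrix by $\ell$.
\end{cor}
For $\ell=2$, part (b) agrees with the results of \cite{GG} and \cite{FO} on integrated diffusions.

\subsection{Outline of the paper}
Section \ref{S:score} is about one block of data. We bound its score uniformly in the starting point (Proposition \ref{P:score}) and identify its limit at regular points (Proposition \ref{P:tangent}). In Section \ref{S:augmented} we add up the blocks, which proves Theorems \ref{T:main} and \ref{T:augmented}, and then we study the kernel of the information. Section \ref{S:hidden} removes the extra data and proves Theorem \ref{T:hidden}. The Appendix contains the construction of the charts, a lemma on densities and the proof of Corollary \ref{C:examples}.

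\medskip
{\bf Notations.} The constants $c,C$ may vary from line to line. We use the Malliavin derivative $D$, its adjoint $\delta$, the space $H=\mathbf L^2(\R_+,\R^m)$ and the space $\D^\infty$ of smooth functionals as in Nualart \cite{Nua}. A family of random vectors is {\em uniformly nondegenerate} if it is bounded in $\D^\infty$ and the inverses of its Malliavin matrices are bounded in every $\mathbf L^q$. We use freely that the solution of an equation with $\mathcal C_b^\infty$ coefficients is a smooth $\D^\infty$-valued function of its parameters. Quotients $0/0$ are read as $0$.

\section{The score of one block}\label{S:score}

\subsection{Reduction to bounded coefficients}\label{S:reduction}
Fix a compact set $K\subset U$ and a compact neighborhood $K'\subset U$ of $K$, and restrict $\theta$ to a small closed ball around $\theta_0$. Let $\chi\in\mathcal C_c^\infty(U)$ be equal to $1$ near $K'$. Let $\psi\ge0$ be smooth, zero near $K'$, positive on the closure of $\{\chi\neq1\}$, and equal to $1$ outside a compact set. The {\em modified model} on $\R^d$ is obtained by replacing each $V_j$ by $\chi V_j$ and adding the $d$ noise fields $\psi\,\partial/\partial z_a$. We keep the letters $V_j$ and $m$ for it.

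Near any point, either $\chi\equiv1$ or the modified model is elliptic. A partition of unity therefore shows that it satisfies (H), with $\mathcal C_b^\infty$ coefficients in 2). It also provides an integer $N$ such that every $\mathcal C_b^\infty$ field is a $\mathcal C_b^\infty$ combination of the brackets indexed by $\Ar=\{\alpha:|\alpha|\le N\}$. Nothing has changed near $K'$. We work with the modified model until Section \ref{S:localization}.

For $\ve\in(0,1]$ put $V^\ve_j=\ve^{|j|}V_j$ and $V_\alpha^\ve=\ve^{|\alpha|}V_\alpha$, and let $\xr$ solve
\begin{equation}\label{E:rescaled}
\dd\xr_s=\sum_{j=0}^mV^\ve_j(\xr_s,\theta)\circ\dd W_s^j,\qquad\xr_0=x .
\end{equation}
For $\ve=n^{-1/2}$ this process has the law of $(X_{s/n})_s$ started at $x$. The {\em block} is the vector
\[
\Block=(\pi\xr_1,\dots,\pi\xr_{k-1},\xr_k).
\]
For Theorem \ref{T:main} only the case $k=1$ is needed.

\subsection{A Malliavin matrix indexed by the brackets}
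The Malliavin matrix of $\xr_1$ degenerates as $\ve\to0$, in a way that depends on $x$. We factor it through a larger matrix that does not degenerate.

For $\alpha\in\Ar$ we have $[V^\ve_j,V^\ve_\alpha]=V^\ve_{\alpha j}$. If $\alpha j\notin\Ar$, its weight exceeds $N$, so this field is a combination of the $V^\ve_\beta$, $\beta\in\Ar$, with coefficients bounded in $\mathcal C_b^\infty$. In all cases
\[
[V^\ve_j,V^\ve_\alpha]=\sum_{\beta\in\Ar}C^j_{\alpha\beta}V^\ve_\beta ,
\]
where the matrices $C^j$ are bounded in $\mathcal C^\infty_b$, and the row $\alpha$ of $C^j$ is the unit vector $e_{\alpha j}$ whenever $\alpha j\in\Ar$. Let $J_s=\partial_x\xr_s$, and let the matrix $A$ solve
\[
\dd A(s)=\sum_{j=0}^mC^j(\xr_s)A(s)\circ\dd W^j_s,\qquad A(0)=\mathrm{Id}.
\]
For any field $Z$, one has $\dd(J_s^{-1}Z(\xr_s))=\sum_jJ_s^{-1}[V^\ve_j,Z](\xr_s)\circ\dd W^j_s$. Uniqueness for linear equations then gives
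\begin{equation}\label{E:pullback}
J_s^{-1}V^\ve_\alpha(\xr_s)=\sum_{\beta\in\Ar}A_{\alpha\beta}(s)V^\ve_\beta(x).
\end{equation}
Define $h_\beta\in H$ by $h_\beta^j(s)=A_{j\beta}(s)\mathbf 1_{s\le1}$, and set $M_{\alpha\beta}=\langle h_\alpha,h_\beta\rangle_H$. Since $D^j_s\xr_1=J_1J_s^{-1}V_j^\ve(\xr_s)$, we get
\begin{equation}\label{E:DX}
D\xr_1=\sum_{\beta\in\Ar}J_1V^\ve_\beta(x)\,h_\beta .
\end{equation}
The processes $A$, $J$ and $J^{-1}$ solve linear equations with bounded smooth coefficients. Hence they are bounded in $\D^\infty$ on $[0,1]$, uniformly in $(x,\theta,\ve)$, and so are the $h_\beta$.

\begin{lem}\label{L:M}
The matrix $M^{-1}$ is bounded in $\D^\infty$, uniformly in $(x,\theta,\ve)$.
\end{lem}
\begin{proof}
The argument is that of \cite{KS3,Kus}. For any word $\gamma$, let $W^\gamma$ be the iterated Stratonovich integral, with the first letter outermost and $W^\emptyset=1$. We use the following result of Kusuoka and Stroock \cite[Appendix]{KS2}: the variable
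\[
\Xi=\inf_{|\lambda|=1}\int_0^1\Big(\sum_{|\gamma|<N}\lambda_\gamma W_s^\gamma\Big)^2\dd s
\]
has negative moments of all orders. The choice between It\^o and Stratonovich integrals is immaterial here, as the two families are related by an invertible linear map.

Iterate the equation for the row $j$ of $A$ as long as the words stay in $\Ar$. This gives
\[
A_{j\cdot}(s)=\sum_{|\gamma|<N}W_s^\gamma e_{j\gamma}+R_j(s).
\]
The remainder is a finite sum of iterated integrals of weight at least $N$, whose innermost integrands are rows of the matrices $C^i(\xr)A$. Thus $\norme{R_j(s)}_q\le C_qs^{N/2}$. Restricting the integrals that define $M$ to $[0,t]$ and using Brownian scaling, we obtain for $t\le1$
\[
\lambda_{\min}(M)\ge\tfrac12t^N\Xi_t-t^{N+1}\Xi'_t ,
\]
where $\Xi_t$ has the law of $\Xi$ and $\norme{\Xi_t'}_q\le C_q$. Hence, for every $q$,
\[
\PP\big(\lambda_{\min}(M)\le\tfrac14t^{N+1/2}\big)\le\PP(\Xi\le t^{1/2})+\PP(\Xi_t'\ge\tfrac14t^{-1/2})\le C_qt^q .
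\]
So $M^{-1}$ is bounded in every $\mathbf L^q$, and in $\D^\infty$ by the chain rule.
\end{proof}

Let $\Omega_\ve(x,\theta)$ be the sum of the squares of the $d\times d$ minors of the matrix with columns $V^\ve_\beta(x,\theta)$, $\beta\in\Ar$. By \eqref{E:DX} and the Cauchy--Binet formula, the Malliavin matrix $\gamma_1$ of $\xr_1$ satisfies
\begin{equation}\label{E:det}
\det\gamma_1\ge\lambda_{\min}(M)^d(\det J_1)^2\,\Omega_\ve(x,\theta),\qquad\Omega_\ve\ge c\,\ve^{2Nd}.
\end{equation}
For $s\le i-1$ we have $D_s\xr_i=J_iJ_{i-1}^{-1}D_s\xr_{i-1}$. Row operations then show, as in \cite{GG}, that
\begin{equation}\label{E:detblock}
\det\gamma_{(\xr_1,\dots,\xr_k)}=\prod_{i=1}^k\det\gamma_i ,
\end{equation}
where, given the past at time $i-1$, $\gamma_i$ is distributed as $\gamma_1$ started at $\xr_{i-1}$. In particular, for fixed $\ve$ the block is nondegenerate, and it has a density $q_\theta(x,\cdot)$ that is smooth in all its arguments. Taking $\ve=\sqrt t$, we also see that the densities of $X_t$ are uniformly bounded for $t\in[t_0,1]$, for any $t_0>0$.

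\subsection{An exact formula for the score}
The following identity is the one behind the score formula of \cite{GG}. Let $F$ be a nondegenerate vector depending smoothly on a real parameter, with density $f$, and denote derivatives in this parameter by a dot. If $L\in\D^\infty(H)$ satisfies $\langle DF,L\rangle_H=\dot F$, then
\begin{equation}\label{E:GG}
\dot f(y)=E[\delta(L)\mid F=y]\,f(y).
\end{equation}
Indeed, for a test function $\phi$, the derivative of $E\phi(F)$ is $E\langle D\phi(F),L\rangle_H=E[\phi(F)\delta(L)]$. The choice made in \cite{GG} is $L=\dot F\cdot\gamma_F^{-1}DF$. We shall use it at regular points, but another choice gives a bound valid everywhere.

Define the normalized score of the block by
\[
S_\theta(x,\cdot)=\Big(\ve^{\nu_l}\,\frac{\T_lq_\theta}{q_\theta}(x,\cdot)\Big)_{1\le l\le p},
\]
and write $s_\theta$ for $S_\theta$ when $k=1$.

\begin{prop}\label{P:score}
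For all $q<\infty$ we have $\norme{s_\theta(x,\xr_1)}_q\le C_q$, uniformly in $(x,\theta,\ve)$. Moreover,
\begin{equation}\label{E:blockscore}
S_\theta(x,\Block)=E\Big[\sum_{i=1}^ks_\theta(\xr_{i-1},\xr_i)\Bigm|\Block\Big].
\end{equation}
\end{prop}
\begin{proof}
By (H)--2), $\ve^{\nu_l}\T_lV^\ve_j=\sum_{\alpha\in\Ar}c_{j\alpha}V^\ve_\alpha$, with coefficients bounded in $\mathcal C_b^\infty$ uniformly in $\ve$. Variation of constants and \eqref{E:pullback} give
\[
\ve^{\nu_l}\T_l\xr_1=\sum_\beta J_1V^\ve_\beta(x)\,\tau_\beta,\qquad
\tau_\beta=\sum_{j,\alpha}\int_0^1c_{j\alpha}(\xr_s)A_{\alpha\beta}(s)\circ\dd W^j_s .
\]
The vector $\tau$ is bounded in $\D^\infty$. Put
\[
L=\sum_{\beta\in\Ar}(M^{-1}\tau)_\beta\,h_\beta .
\]
By \eqref{E:DX}, $\langle D\xr_1,L\rangle_H=\ve^{\nu_l}\T_l\xr_1$. By Lemma \ref{L:M}, $L$ is bounded in $\D^\infty(H)$. The first claim follows from \eqref{E:GG} and the continuity of $\delta$. For the second, differentiate the product of the $k$ transition densities and integrate out the hidden coordinates.
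\end{proof}

If $f_\tau$ is a smooth family of densities with bounded Fisher information, then
\begin{equation}\label{E:sqrt}
\sqrt{f_1}-\sqrt{f_0}=\frac12\int_0^1\frac{\dot f_\tau}{\sqrt{f_\tau}}\,\dd\tau\quad\text{in }\mathbf L^2 .
\end{equation}
To see this, differentiate $\sqrt{f_\tau+\eta}$ and let $\eta\downarrow0$. No positivity is needed. For $\ve=n^{-1/2}$ and fixed $u$, define
\[
e_n(x)=n\int\Big(\sqrt{q_{\theta_n(u)}}-\sqrt{q_{\theta_0}}-\frac\ve2\,u\cdot S_{\theta_0}\sqrt{q_{\theta_0}}\Big)^2(x,z)\,\dd z .
\]
Along the path $\tau\mapsto\theta_n(\tau u)$ the score is $\ve\,u\cdot S_{\theta_n(\tau u)}$. Hence Proposition \ref{P:score} and \eqref{E:sqrt} give
\begin{equation}\label{E:enbounded}
\sup_{n,x}e_n(x)<\infty .
\end{equation}

\subsection{Approximation by the tangent model}
The facts we need on charts are collected in the next lemma, which is proved in Section \ref{S:charts}.

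\begin{lem}\label{L:chart}
Lebesgue almost every point is regular. At a regular point $x$ there is a chart, and every chart has the following properties.
\begin{enumerate}
\item[1)] Let $Z\in\Dr_r$, or let $Z=\bar V_0$ and $r=2$. Express $Z\kappa_a$ in the variables $(t,y)$. Then $\ve^{r-w_a}(Z\kappa_a)(\ve^2t,\Delta_\ve y)$ extends smoothly to $\ve=0$, where it equals $\widehat Z^a(t,y)$.
\item[2)] For $Z\in\Dr_r$, the field $\widehat Z$ depends only on $[Z]_r$. The resulting linear map $[Z]\mapsto\widehat Z(0,0)$ is a bijection from $\g$ onto $\R^d$.
\end{enumerate}
\end{lem}

We may suppose that, for small $t$, the map $\kappa(t,\cdot)$ is a diffeomorphism of $\R^d$, with bounded derivatives and with Jacobian bounded away from zero. It suffices to multiply $\kappa(t,z)-\partial_z\kappa(0,x)(z-x)$ by a cutoff function of small radius around $x$. Under (O)--1) we use a cutoff in $\pi z$ for the first $d'$ components, so that they define a diffeomorphism of $\R^{d'}$. The radius can then be taken independent of $x\in K'$.

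\begin{prop}\label{P:tangent}
Let $x\in K'$ be regular, and suppose that $k=1$ or that (O)--1) holds. Take $\ve=n^{-1/2}$ and $\theta=\theta_0$ in \eqref{E:rescaled}, and put $S=S_{\theta_0}(x,\Block)$. As $n\to\infty$,
\begin{equation}\label{E:threelimits}
e_n(x)\to0,\qquad E[SS^\top]\to I_k(x),\qquad E[S\,W_k^j]\to0\quad(1\le j\le m),
\end{equation}
and the density of $\Delta_\ve^{-1}\kappa(\ve^2,\xr_1)$ converges uniformly to $\hat p_x$. Under (O)--1), these limits are uniform in $x\in K'$ and $I_k$ is continuous.
\end{prop}
\begin{proof}
For $v$ near $0$, put $\theta(\ve,v)=\exp(\sum_l\ve^{\nu_l}v_l\T_l)\theta_0$, so that $\theta_n(u)=\theta(\ve,\ve u)$. Take $\theta=\theta(\ve,v)$ in \eqref{E:rescaled}, and set
\[
Y^{\ve,v}_s=\Delta_\ve^{-1}\kappa(\ve^2s,\xr_s),\qquad F^{\ve,v}=(\pi Y_1^{\ve,v},\dots,\pi Y^{\ve,v}_{k-1},Y^{\ve,v}_k).
\]
The vector $F^{\ve,v}$ is the image of $\Block$ under a diffeomorphism that does not depend on $v$. The quantities in \eqref{E:threelimits} can therefore be computed from its law.

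{\bf First step: $F^{\ve,v}$ is smooth up to $\ve=0$.} By (H)--2), \eqref{E:filtration} and the Leibniz rule, $\T_l\Dr_r\subset\Dr_{r+\nu_l}$. So, along the flow that defines $\theta(\ve,v)$, the family $(V^\ve_\beta(z,\cdot))_{\beta\in\Ar}$ solves a linear differential equation whose coefficients are smooth in $(z,\ve,v)$, including at $\ve=0$. The derivative of $V_0^\ve$ along this flow is a combination of the same family. After integration we get, for $0\le j\le m$,
\[
V^\ve_j(z,\theta(\ve,v))=V_j^\ve(z,\theta_0)+\sum_{\beta\in\Ar}r_{j\beta}(z,\ve,v)V^\ve_\beta(z,\theta_0),
\]
with smooth functions $r_{j\beta}$. By Lemma \ref{L:chart}, the coefficients of the Stratonovich equation of $Y^{\ve,v}$ extend smoothly to $\ve=0$, on every compact set of $(t,y)$. The limiting equation is triangular, so it does not explode, and its coefficients agree with those of \eqref{E:tangent} to first order in $v$. By the usual stopping argument, $Y^{\ve,v}$ converges in probability to its solution $Y^{0,v}$.

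Now $\kappa_a(\ve^2i,\xr_i)$ is a smooth $\D^\infty$-valued function of $(\ve,v)$, and we have just seen that it is $O_\PP(\ve^{w_a})$. Its derivatives in $\ve$ of order less than $w_a$ must then vanish at $\ve=0$. By Taylor's formula, $(\ve,v)\mapsto Y_i^{\ve,v}$ is smooth in $\D^\infty$ up to $\ve=0$.

{\bf Second step: uniform nondegeneracy.} There are $d$ brackets of weights $w_1,\dots,w_d$ that form a basis at $(x,\theta_0)$. Hence $\Omega_\ve\ge c\,\ve^{2Q}$ in a neighborhood of this point. The probability that $\xr$ leaves a given neighborhood of $x$ before time $k$ is smaller than any power of $\ve$. Together with \eqref{E:det}, this shows that $\ve^{2Q}/\det\gamma_i$ is bounded in every $\mathbf L^q$. Since $\det\Delta_\ve=\ve^Q$, formula \eqref{E:detblock} shows that $(Y_1^{\ve,v},\dots,Y^{\ve,v}_k)$ is uniformly nondegenerate for $(\ve,v)$ near $0$. The case $\ve=0$ follows by Fatou's lemma. The subvector $F^{\ve,v}$ inherits this property.

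{\bf Third step: the limits.} Let $f^{\ve,v}$ be the density of $F^{\ve,v}$. Apply \eqref{E:GG} with $L=\partial_{v_l}F\cdot\gamma_F^{-1}DF$. By the first two steps, $\delta(L)$ is continuous in $\D^\infty$ with respect to $(\ve,v)$. By Lemma \ref{L:densities} in the Appendix, $f^{\ve,v}$ is continuous in $(\ve,v)$ for the uniform norm, and $\partial_vf^{\ve,v}/\sqrt{f^{\ve,v}}$ is continuous in $\mathbf L^2$. This gives the statement on densities and the second limit in \eqref{E:threelimits}. The first limit follows from \eqref{E:sqrt} on the segment from $v=0$ to $v=\ve u$.

Lemma \ref{L:densities}, applied with $G=W^j_k$, also shows that $E[SW_k^j]\to E[\widehat SW_k^j]$, where $\widehat S$ is the score of the tangent block. By Lemma \ref{L:chart}--2), the process $Y^{0,0}$ is a functional of $\sum_{j\ge1}[V_j]_1W^j$, and its coordinates of weight one are an invertible linear image of this Brownian motion. Therefore $E[W^j_k\mid Y^{0,0}]$ is a linear function of the coordinates of weight one of $Y_k^{0,0}$. These coordinates belong to the block, and they are centered for every $v$. Hence they are orthogonal to $\widehat S$, and $E[\widehat SW_k^j]=0$.

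Under (O)--1), the point $x$ enters all three steps as one more smooth parameter. Joint continuity in $(\ve,v,x)$ gives the last assertion.
\end{proof}

\section{Asymptotic study for complete and augmented data}\label{S:augmented}

In Sections \ref{S:expansion} and \ref{S:localization} we suppose that $k=1$ or that (O)--1) holds. We take $\ve=n^{-1/2}$ and work under $\theta_0$.

For any observation, the LAMN property with information $\Ir$ follows from the stable convergence
\begin{equation}\label{E:fidi}
Z_n(u)\longrightarrow\exp\big(u\cdot\Ir^{1/2}\mathcal N-\tfrac12u\cdot\Ir u\big),
\end{equation}
jointly for finitely many $u$. Indeed, with $\Lambda_n=\log Z_n$, set
\[
N_{n,l}=\tfrac12\{\Lambda_n(e_l)-\Lambda_n(-e_l)\},\qquad
\Ir_{n,ll'}=\Lambda_n(e_l)+\Lambda_n(e_{l'})-\Lambda_n(e_l+e_{l'}),
\]
on the event where these terms are finite. These statistics have the required limits, and the remainder of the expansion tends to $0$ in law.

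\subsection{Proof of Theorems \ref{T:main} and \ref{T:augmented}: the quadratic expansion}\label{S:expansion}
Consider the modified model. For $0\le b<\lfloor n/k\rfloor$, let $\xi_b=X_{bk/n}$, let $\Block_b$ be the block that starts from $\xi_b$, and let $E_b$ be the conditional expectation given the Brownian path up to time $bk/n$. By the Markov property, the likelihood of $\Or^{n,k}$ is a product over the blocks. There may be one last incomplete block. Its likelihood ratio tends to $1$ in probability, by Proposition \ref{P:score} and \eqref{E:sqrt}, and we ignore it. Put
\[
\zeta_b=\mathbf 1_K(\xi_b)\Big(\sqrt{\frac{q_{\theta_n(u)}}{q_{\theta_0}}}(\xi_b,\Block_b)-1\Big),\qquad
S_b=\mathbf 1_K(\xi_b)S_{\theta_0}(\xi_b,\Block_b),
\]
and $\Ir^K=k^{-1}\int_0^1(\mathbf 1_KI_k)(X_t)\dd t$.

We shall use the following fact. If the functions $g_n$ are uniformly bounded, vanish outside $K$ and converge almost everywhere to $g$, then
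\begin{equation}\label{E:riemann}
\frac1n\sum_bg_n(\xi_b)\longrightarrow\frac1k\int_0^1g(X_t)\dd t\quad\text{in }\mathbf L^1 .
\end{equation}
The times before $t_0$ contribute $O(t_0+1/n)$. After $t_0$ the densities of $X_t$ are bounded, so $g_n$ and $g$ can be replaced by one continuous function that is close to them in $\mathbf L^1(\dd x)$. For such a function \eqref{E:riemann} is the convergence of Riemann sums.

The $S_b$ are martingale differences with bounded moments of all orders. By \eqref{E:threelimits} and \eqref{E:riemann}, we have in probability
\[
\ve^2\sum_bE_b[S_bS_b^\top]\to\Ir^K,\qquad
\ve\sum_bE_b\big[S_b(B^j_{(b+1)k/n}-B^j_{bk/n})\big]\to0,
\]
and $\ve^4\sum_bE|S_b|^4\to0$. The filtration is Brownian, so every bounded martingale orthogonal to $B$ is constant. These are the conditions of the stable limit theorem of \cite[Theorem IX.7.28]{JS}, which gives
\begin{equation}\label{E:clt}
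\ve\sum_bS_b\longrightarrow(\Ir^K)^{1/2}\mathcal N\quad\text{stably}.
\end{equation}

Next, \eqref{E:enbounded}, \eqref{E:threelimits} and \eqref{E:riemann} yield $n^{-1}\sum_bE[(\mathbf 1_Ke_n)(\xi_b)]\to0$. In particular $\sum_bE(\zeta_b-\frac\ve2u\cdot S_b)^2\to0$. It follows that, in probability,
\[
2\sum_b(\zeta_b-E_b\zeta_b)-\ve\sum_bu\cdot S_b\to0,\qquad
\sum_b\zeta_b^2\to\tfrac14u\cdot\Ir^Ku,\qquad\max_b|\zeta_b|\to0 .
\]
Moreover, whatever the supports of the two densities,
\[
-2\sum_bE_b\zeta_b=\sum_b\mathbf 1_K(\xi_b)\int\big(\sqrt{q_{\theta_n(u)}}-\sqrt{q_{\theta_0}}\big)^2(\xi_b,z)\dd z\to\tfrac14u\cdot\Ir^Ku .
\]
A second order expansion of the logarithm now gives
\begin{equation}\label{E:expansion}
2\sum_b\log(1+\zeta_b)=\ve\sum_bu\cdot S_b-\tfrac12u\cdot\Ir^Ku+o_\PP(1).
\end{equation}
On the event where $X$ stays in $K$, the left hand side is the log-likelihood ratio of the modified model.

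\subsection{Proof of Theorems \ref{T:main} and \ref{T:augmented}: the localization}\label{S:localization}
Let $\omega_K$ be the probability under $\theta_0$ that the solution of \eqref{E:sde} leaves $K$ during $[0,1]$. It tends to $0$ as $K$ exhausts $U$. The original and modified solutions coincide until they leave $K'$, and the modified one is continuous in $\theta$. Hence their laws are at total variation distance at most $\omega_K+o(1)$, both under $\theta_0$ and under $\theta_n(u)$.

Let $f_0,f_1$ be the densities of the data in the original model under these two parameters, let $f_0',f_1'$ be those in the modified model, and put $Z=f_1/f_0$ and $Z'=f_1'/f_0'$. On the set $\{f_0>0,\ f_0'>0,\ Z'\le R\}$ we have
\[
f_0\abs{Z-Z'}\le\abs{f_1-f_1'}+R\abs{f_0-f_0'} .
\]
The complement of this set has probability at most $R^{-1}+\omega_K+o(1)$. Therefore, for all $\eta,R>0$,
\begin{equation}\label{E:loc}
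\limsup_n\PP(\abs{Z-Z'}>\eta)\le R^{-1}+\omega_K+2(1+R)\omega_K/\eta .
\end{equation}
Note that this bound does not depend on $k$. Combine it with \eqref{E:clt} and \eqref{E:expansion}, let $K$ exhaust $U$, and then let $R\to\infty$. We obtain \eqref{E:fidi} with $\Ir=k^{-1}\int_0^1I_k(X_t)\dd t$. Theorems \ref{T:main} and \ref{T:augmented} are proved. \qed

\subsection{Proof of Theorem \ref{T:kernel} and Corollary \ref{C:generic}}
\begin{proof}[Proof of Theorem \ref{T:kernel}]
Let $\mathcal G$ be the derivative of the generator of \eqref{E:tangent} at $v=0$, in the direction $u$. It is the image of $\sum_lu_l\sy_l(x)$ under the linear map
\[
[Z]\mapsto\widehat Z,\qquad[Z]\odot[Z']\mapsto\tfrac12(\widehat Z\widehat Z'+\widehat Z'\widehat Z).
\]
Let $\phi$ be a polynomial or a test function, and put $\phi_t(y)=E[\phi(Y_1)\mid Y_t=y]$ for $v=0$. This function is smooth, with derivatives of polynomial growth. Apply It\^o's formula to $\phi_t(Y_t)$ under the parameter $v$, and differentiate at $v=0$. With $\widehat S$ the score of $Y_1$, we get
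\begin{equation}\label{E:duhamel}
E[\phi(Y_1)\,u\cdot\widehat S]=\int_0^1E[(\mathcal G\phi_t)(t,Y_t)]\,\dd t .
\end{equation}
If $\sum_lu_l\sy_l(x)=0$, then $\mathcal G=0$ and so $u\cdot\widehat S=0$.

Otherwise, let $r$ be the lowest weight in which $\sum_lu_l\sy_l(x)$ has a nonzero component, and let $\mathcal G_r$ be the corresponding part of $\mathcal G$. It lowers the weight of homogeneous polynomials in $(t,y)$ by exactly $r$. It is not zero at the origin: by Lemma \ref{L:chart}--2), its second order part there determines the component in $\mathrm S^2\g$, and if that component is zero, its first order part determines the component in $\g$. So there is a monomial $\phi(y)$ of weight $r$ such that $\mathcal G_r\phi$ is a nonzero constant.

The generator of $Y$ lowers the weight in $y$. Hence $\phi_t-\phi$ is a polynomial in $y$ of weight less than $r$, and $\mathcal G$ annihilates it. Also $(\mathcal G-\mathcal G_r)\phi=0$. The right hand side of \eqref{E:duhamel} is thus $\mathcal G_r\phi\ne0$, and $u\cdot I_1(x)u>0$.
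\end{proof}

\begin{proof}[Proof of Corollary \ref{C:generic}]
For $\nu\ge0$, let $\mathcal T_\nu(\theta)$ be the space of directions $v$ such that $\partial_vV_j(x,\theta)$ is a value of $\Dr_{|j|+\nu}$ at $(x,\theta)$, for all $x$ and $j$. These spaces increase to $\R^p$ in a bounded number of steps. Each is the common kernel of a family of linear forms that are smooth in $\theta$. Their dimensions are therefore locally constant on an open dense set, where they form smooth subbundles. Take $\theta_0$ in this set and a frame $(\T_l)$ adapted to this flag, and let $\nu_l$ be the level of $\T_l$. Since the ranks are constant, a smooth field that belongs pointwise to $\Dr_r$ belongs to $\Dr_r$. Thus (H) holds.

We claim that the functions $\sy_l$ are linearly independent. Symbols of different degrees have different weights. So it suffices to consider a direction $v=\sum_{\nu_l=\nu}u_l\T_l(\theta_0)$ whose symbol vanishes on $U$.

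If $\nu=0$, expand the fields $V_j$ and $\partial_vV_j$, $j\ge1$, in a local basis of $\Dr_1$. This shows that $\partial_v\mathcal L\in\Dr_1$, whence $v=0$.

Let $\nu\ge1$. A linear relation between $V_1(x,\theta_0),\dots,V_m(x,\theta_0)$ extends smoothly to nearby $\theta$, because the rank is constant. Differentiating it, we find that the classes $[\partial_vV_j]_{1+\nu}$ satisfy the same relation. Hence $[\partial_vV_j]_{1+\nu}=P[V_j]_1$ for a linear map $P:\g_1\to\g_{1+\nu}$. The tensor $\sum_j[V_j]_1\otimes[V_j]_1$ is nondegenerate on $\g_1$, so the vanishing of the symbol forces $P=0$ and $[\partial_vV_0]_{2+\nu}=0$. Then $v\in\mathcal T_{\nu-1}(\theta_0)$, and again $v=0$. The claim is proved.

Identify $\g_r$ with the orthogonal complement of $\Dr_{r-1}(x)$ in $\Dr_r(x)$. The $\sy_l$ become analytic maps into a fixed Euclidean space. The determinant of $\big(\sum_{i\le p}\langle\sy_l(x_i),\sy_{l'}(x_i)\rangle\big)_{l,l'}$ is analytic on $U^p$ and not identically zero, so it is nonzero almost everywhere. By \eqref{E:detblock} and localization, $(X_{i/p})_{1\le i\le p}$ has a density. The determinant is therefore a.s.\ nonzero at this point. If $\Ir u=0$, Theorem \ref{T:kernel} and continuity give $\sum_lu_l\sy_l(X_t)=0$ for all $t$, and so $u=0$.
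\end{proof}

\section{LAMN property for the partial observation}\label{S:hidden}
We now assume (H) and (O), and write $\Or=\Or^{n,\pi}$. The aim is to show that, for large $k$, the likelihood ratio of $\Or^{n,k}$ is close to a function of $\Or$.

We first work in the modified model associated with $K$, under $\theta_0$. We take $K$ so large that $\omega_K<1/4$, and we fix $u$. The constants may depend on $K$ and $u$, but {\em not on $k$}. The terms $o(1)$ and $O(n^{-\infty})$ refer to $n\to\infty$ with $k$ fixed; the latter is smaller than every power of $1/n$.

\subsection{Decay of the conditional covariances}
Decrease the radius $\varrho$ of (O)--3) so that the $\varrho$-neighborhood of $K$ lies in $K'$, and so that the cutoff does not affect $\kappa_x$ within distance $2\varrho$ of $x\in K'$.

By (O)--2), there are $\Or$-measurable paths $\check X^n$ with $\sup_t|X_t-\check X^n_t|\to0$ in probability in the original model. To obtain them, approximate the map $\pi X\mapsto X$ in probability by continuous maps, and apply these to the linear interpolation of the data. Let $\mathcal E$ be the event that
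\[
X_t\in K\quad\text{and}\quad|X_t-\check X^n_t|\le\varrho/4\qquad\text{for all }t=bk/n\in[0,1].
\]
It is measurable with respect to $\Or^{n,k}$, and $\PP(\mathcal E)\ge1-\omega_K-o(1)\ge1/2$. We write $\PP_*=\PP(\cdot\mid\mathcal E)$. In Lemma \ref{L:cov} and Proposition \ref{P:observable}, norms and conditional moments are taken under $\PP_*$. Put $x_i=X_{i/n}$.

\begin{lem}\label{L:cov}
Let $\mathcal J$ be an interval of $\{0,\dots,n\}$. Let $g$ be a function of $\Or$ and $(x_i)_{i\in \mathcal J}$, and let $f$ be a function of $\Or$ and of the $x_i$ with $\operatorname{dist}(i,\mathcal J)\ge r$. Then
\[
\abs{E_*\Cov(f,g\mid\Or)}\le\big(Ce^{-cr}+O(n^{-\infty})\big)\norme f_4\norme g_4 .
\]
\end{lem}
\begin{proof}
Let $(\tilde x_i)$ be a copy of $(x_i)$ that is conditionally independent given $\Or$, under $\PP_*$. Each of the two sequences has the law of the sampled diffusion under $\PP_*$. Let $p$ be the transition density over one step, and put
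\[
\beta_i=p(x_{i-1},x_i)\,p(\tilde x_{i-1},\tilde x_i),\qquad
\beta_i^\times=p(x_{i-1},\tilde x_i)\,p(\tilde x_{i-1},x_i).
\]
Given $\Or$, the hidden coordinates of the pair have a density proportional to $\prod_i\beta_i$, times indicators that are symmetric functions of the individual pairs $(x_i,\tilde x_i)$. Given the two sequences, declare each step $i$ to be a {\em cut} with probability $1\wedge(\beta_i^\times/\beta_i)$, independently. Steps $i\le0$ and $i>n$ are cuts by convention. In the joint density, a cut has the factor $\beta_i\wedge\beta_i^\times$, and any other step has the factor $(\beta_i-\beta_i^\times)_+$.

$\bullet$ \underline{The exchange.} Suppose that there is a cut among the $r$ steps before $\mathcal J$, and another among the $r$ steps after $\mathcal J$. Take the nearest one on each side, and exchange $x_i$ and $\tilde x_i$ at all sites between them, keeping the set of cuts. At these two cuts $\beta_i$ and $\beta_i^\times$ are interchanged. At every other step both are unchanged. The exchange is therefore an involution that preserves the law. It fixes $f-\tilde f$ and changes the sign of $g-\tilde g$. Since
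\[
E_*\Cov(f,g\mid\Or)=\tfrac12E_*[(f-\tilde f)(g-\tilde g)],
\]
only the event where one of the two cuts is missing contributes. By H\"older's inequality, it remains to prove that
\begin{equation}\label{E:nocut}
\PP_*(\text{no cut among $r$ given consecutive steps})\le Ce^{-cr}+O(n^{-\infty}).
\end{equation}

$\bullet$ \underline{Cuts are frequent.} By Proposition \ref{P:tangent} with $k=1$, we have, uniformly for $x\in K'$ and $|z-x|\le2\varrho$,
\begin{equation}\label{E:densitybounds}
c\,\pp_\ve(x,z)-o(1)\le\ve^Qp(x,z)\le C .
\end{equation}
Call step $i$ {\em unlikely} for the sequence $(x_i)$ if $x_{i-1}\in K'$, $|x_i-x_{i-1}|\le2\varrho$ and $\pp_\ve(x_{i-1},x_i)<\eta$. The rescaled increment has bounded moments, and its density is uniformly close to $\hat p_{x_{i-1}}$. Under $\PP$, the conditional probability of an unlikely step given the past is thus at most $C/R+CR^d(\eta+o(1))$, for any $R$. Choose $R$, and then $\eta$, so that this is less than $(2e)^{-4}/\ell$ for large $n$.

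Form $L=\lfloor r/\ell\rfloor$ disjoint windows of $\ell$ steps among the $r$ given steps. Under $\PP$, the probability that at least $L/4$ windows contain an unlikely step is at most $2^L(2e)^{-L}=e^{-L}$. Under $\PP_*$ it is at most $2e^{-L}$, for each of the two sequences. Moreover, outside an event of probability $O(n^{-\infty})$, neither sequence moves by more than $\varrho/4$ within $k+\ell$ steps. By the definition of $\mathcal E$, the points of both sequences in any window then lie in a ball of radius $\varrho$ centered in $K$.

Hence, with probability at least $1-4e^{-L}-O(n^{-\infty})$, condition (O)--3) applies to at least $L/2$ windows, with the two sequences in either order. By \eqref{E:densitybounds}, the first step of such a window has $\beta_i^\times/\beta_i\ge c$. As the cuts are conditionally independent, \eqref{E:nocut} follows.
\end{proof}

By \eqref{E:expansion} and \eqref{E:riemann}, the log-likelihood ratio of $\Or^{n,k}$ in the modified model is equal on $\mathcal E$, up to $o_\PP(1)$, to
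\[
\Lambda^k_n=\ve\sum_bu\cdot S_b-\frac1{2n}\sum_bu\cdot I_k(\xi_b)u .
\]

\begin{prop}\label{P:observable}
We have $E_*\Var(\Lambda_n^k\mid\Or)\le C/k+o(1)$.
\end{prop}
\begin{proof}
Put $s_i=u\cdot s_{\theta_0}(x_{i-1},x_i)$. By Proposition \ref{P:score}, $\norme{s_i}_8\le C$. By \eqref{E:blockscore} and the Markov property, on $\mathcal E$ the variable $u\cdot S_b$ is the sum of the $E[s_i\mid\Or^{n,k}]$ over the steps of block $b$. Since $\mathcal E$ is measurable with respect to $\Or^{n,k}$, these conditional expectations are the same under $\PP_*$. Therefore
\[
G_b:=u\cdot S_b-E_*[u\cdot S_b\mid\Or]=\sum_{i=bk+1}^{(b+1)k}g_i,\qquad g_i=E_*[s_i\mid\Or^{n,k}]-E_*[s_i\mid\Or].
\]
The variable $g_i$ is a function of $\Or$ and of the two end points of its block. Let $r_i$ be the distance from $\{i-1,i\}$ to these end points. Lemma \ref{L:cov} gives
\[
\norme{g_i}_2^2=E_*\Cov(g_i,s_i\mid\Or)\le Ce^{-cr_i}+O(n^{-\infty}).
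\]
Using $\norme{g_i}_4\le\norme{g_i}_2^{1/3}\norme{g_i}_8^{2/3}$ and summing over the block, we find $\norme{G_b}_4\le C+o(1)$. The point is that this bound does not grow with $k$.

For $b\neq b'$, the blocks $b$ and $b'$ are at distance $k(|b-b'|-1)$. A second application of Lemma \ref{L:cov} yields
\[
E_*\Big(\ve\sum_bG_b\Big)^2\le\frac Cn\cdot\frac nk\Big(1+\sum_{j\ge0}e^{-ckj}\Big)+o(1)\le\frac Ck+o(1).
\]
The terms of the second sum in $\Lambda_n^k$ are bounded for fixed $k$. By the same lemma, this part of $\Lambda_n^k$ has an expected conditional variance $O(1/n)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:hidden}}
Revealing $\xr_k$ in a block of length $k+k'$ can only increase its Fisher information. The information of the enlarged block is the sum of those of its two parts. By the uniform convergence in Proposition \ref{P:tangent}, we get $I_{k+k'}(x)\le I_k(x)+I_{k'}(x)$. Hence $I_k/k$ converges to a limit $I_\infty$, and $I_k/k\le I_1$.

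We return to the original model. Let $Z_n$ and $Z_n^k$ be the likelihood ratios at $u$ of $\Or$ and $\Or^{n,k}$. By Theorem \ref{T:augmented}, $Z^k_n$ converges stably to a variable $Z^k$ of mean one, given by \eqref{E:fidi}. As $k\to\infty$, $Z^k$ converges a.s.\ to the variable $Z^\infty$ given by \eqref{E:fidi} with $\Ir=\int_0^1I_\infty(X_t)\dd t$. It is thus enough to prove that
\begin{equation}\label{E:goal}
\lim_{k\to\infty}\limsup_{n\to\infty}E\abs{Z_n-Z_n^k}=0 .
\end{equation}
This last step follows the passage from the augmented to the initial model in \cite{GG}. Set
\[
\epsilon_k=\limsup_n\ \inf_\Gamma E\big[|Z_n^k-\Gamma|\wedge1\big],
\]
where $\Gamma$ ranges over the nonnegative functions of $\Or$. Try $\Gamma=\exp E_*[\Lambda_n^k\mid\Or]$. Likelihood ratios have mean at most one, so they are tight, uniformly in $k$. By Proposition \ref{P:observable} and \eqref{E:loc}, $\limsup_k\epsilon_k$ is then bounded by a quantity that tends to $0$ with $\omega_K$. Since $\epsilon_k$ does not depend on $K$, we get $\epsilon_k\to0$.

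For $R\ge1$, compare both $Z^k_n$ and its conditional expectation with $\Gamma\wedge R$. This gives
\[
E\abs{Z^k_n-E[Z_n^k\mid\Or]}\le2E(Z_n^k-R)_++2R\,E\big[|Z_n^k-\Gamma|\wedge1\big].
\]
Since $EZ^k_n\le1$, we have $\limsup_nE(Z_n^k-R)_+\le1-E[Z^k\wedge R]$. Finally $Z_n\ge E[Z_n^k\mid\Or]$, and the difference has mean at most $1-EZ_n^k$, which tends to $0$. Altogether,
\[
\limsup_nE\abs{Z_n-Z_n^k}\le2\big(1-E[Z^k\wedge R]\big)+2R\,\epsilon_k .
\]
Let $k\to\infty$ and then $R\to\infty$. As $EZ^\infty=1$, we obtain \eqref{E:goal}. \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{L:chart}}\label{S:charts}
{\bf Regular points.} The points where a smooth function $f$ vanishes without being flat lie in the union of the hypersurfaces $\{\partial^\gamma f=0,\ \nabla\partial^\gamma f\ne0\}$, which is a null set. There are countably many determinants of $d$ brackets. So, for almost every $x$, each of them that vanishes at $x$ is flat at $x$.

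At such a point choose brackets $Z_a$, of weights $w_a$, that form a basis adapted to the flag $(\Dr_r(x))_r$. Expand a bracket of weight at most $r$ in this basis near $x$. Its coefficient on $Z_a$ vanishes at $x$ if $w_a>r$. By Cramer's rule this coefficient is a quotient of two determinants of brackets, so it is flat at $x$. Hence $x$ is regular.

{\bf Charts.} This is the classical construction of privileged coordinates \cite{Bel}, carried out in space-time and modulo flat terms. Let $x$ be regular, and put $Z_0=\bar V_0$ and $w_0=2$. By \eqref{E:filtration}, each $[Z_a,Z_b]$ is a smooth combination of the $Z_{a'}$ with $w_{a'}\le w_a+w_b$, plus a flat field. We can thus reorder products. Any product of the $\bar V_j$ of weight less than $r$ is a smooth combination of the monomials
\[
Z^\gamma=Z_0^{\gamma_0}Z_1^{\gamma_1}\cdots Z_d^{\gamma_d},\qquad\sum_aw_a\gamma_a<r,
\]
plus an operator with flat coefficients. Conversely, these monomials are smooth combinations of such products. Hence $f$ has order at least $r$ if and only if $Z^\gamma f(0,x)=0$ for all these $\gamma$.

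The numbers $Z^\gamma f(0,x)$ are the partial derivatives of $f$ at the origin in the coordinates
\[
(t,y)\mapsto e^{y_dZ_d}\circ\cdots\circ e^{y_1Z_1}\circ e^{tZ_0}(0,x).
\]
So these coordinates provide a chart. We also see that the functions of order at least $r$ form a space whose codimension is the number of monomials in $(t,y)$ of weight less than $r$.

Now let $\kappa$ be any chart. The function $t$ has order at least $2$, and orders add under products. So a function whose Taylor series in $(t,\kappa)$ has no term of weight less than $r$ has order at least $r$. The two spaces have the same finite codimension, and the converse follows.

{\bf Properties 1) and 2).} For $Z$ as in 1), the function $Z\kappa_a$ has order at least $w_a-r$. Property 1) follows from the previous paragraph and Taylor's formula.

If $Z\in\Dr_r$ is written as $\sum_{w_a\le r}c_aZ_a$ plus a flat field, then $\widehat Z=\sum_{w_a=r}c_a(x)\widehat Z_a$. This depends only on $[Z]_r$. The invertible matrix $(Z_a\kappa_b(0,x))_{a,b\ge1}$ has zero entries for $w_a<w_b$, so its diagonal blocks are invertible. The vectors $\widehat Z_a(0,0)$ are the rows of its block diagonal part. This proves 2). \qed

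\subsection{A lemma on densities}
\begin{lem}\label{L:densities}
Let $F_n\to F$ and $G_n\to G$ in $\D^\infty$, where $(F_n)$ is uniformly nondegenerate. Let $f_n$ be the density of $F_n$, put $g_n(y)=E[G_n\mid F_n=y]f_n(y)$, and define $f,g$ likewise. Then $f_n\to f$ and $g_n\to g$ uniformly, and $g_n/\sqrt{f_n}\to g/\sqrt f$ in $\mathbf L^2(\dd y)$.
\end{lem}
\begin{proof}
The Fourier transforms $E[G_ne^{\mathrm i\lambda\cdot F_n}]$ converge pointwise. By Malliavin integration by parts, they are bounded by $C_q(1+|\lambda|)^{-q}$ for all $q$. Hence $g_n\to g$ uniformly. The case $G_n=1$ gives the same for $f_n$, and then $f_n\to f$ in $\mathbf L^1$ by Scheff\'e's lemma.

Thus $g_n/\sqrt{f_n}\to g/\sqrt f$ pointwise on $\{f>0\}$. For any Borel set $\mathcal B$,
\[
\int_{\mathcal B}\frac{g_n^2}{f_n}\le E[G_n^2\mathbf 1_{F_n\in \mathcal B}]\le C\Big(\int_{\mathcal B}f_n\Big)^{1/2}.
\]
This shows that the set $\{f=0\}$ does not contribute in the limit. It also provides the uniform integrability and the tightness required by Vitali's theorem.
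\end{proof}

\subsection{Proof of Corollary \ref{C:examples}}
$\bullet$ \underline{The particle.} Here $V_1=\sigma\partial_\varphi$, and $V_0$ moves $q$ with velocity $ce^{\mathrm i\varphi}$. The bracket $V_{10}$, of weight $3$, gives the direction $\mathrm ie^{\mathrm i\varphi}$. The direction $e^{\mathrm i\varphi}$ first appears at weight $4$, with $V_{101}=\sigma^2V_0$. So the ranks are constant, and (H) holds with the degrees $0$ for $\sigma$ and $2$ for $c$.

At $x=(q_0,\varphi_0)$, put $\zeta=e^{-\mathrm i\varphi_0}(q-q_0)/c$ and
\[
\kappa_x=\big(\operatorname{Im}\zeta,\ 2(t-\operatorname{Re}\zeta),\ \varphi-\varphi_0\big).
\]
We have $\bar V_0\kappa_1=\sin\kappa_3$, $\bar V_0\kappa_2=2(1-\cos\kappa_3)$ and $V_1\kappa_1=V_1\kappa_2=0$. Hence $\kappa_x$ is a chart with weights $(3,4,1)$, and (O)--1) holds. The tangent model does not depend on $x$:
\[
Y^3_t=(\sigma+v_1)W_t,\qquad Y_t^1=\int_0^tY^3_s\dd s,\qquad Y^2_t=\int_0^t(Y_s^3)^2\dd s-\frac{2v_2t}c .
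\]
Condition (O)--2) holds because $q'=ce^{\mathrm i\varphi}$, the path $\varphi$ is continuous, and its initial value is known.

Next we show that $\hat p>0$ exactly on $\mathcal P=\{y_2>y_1^2\}$. The density vanishes outside $\mathcal P$, by the Cauchy--Schwarz inequality and continuity. Condition on $(Y^1_1,Y^3_1)$. Then $Y_1^2-(Y_1^1)^2$ is the squared norm of the Gaussian vector $Y^3_\cdot-Y^1_1$, which has full support in the space of functions of $\mathbf L^2[0,1]$ with zero mean. It is thus an infinite sum of independent scaled noncentral $\chi^2$ variables. Its characteristic function is dominated by that of the central case, which is integrable. So its density is continuous, jointly with the conditioning values. This density is positive on $(0,\infty)$, because the sum of the first three terms has a bounded continuous density that is positive there, and $0$ is in the support of the sum of the others.

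We check (O)--3) with $\ell=1$ and $\varrho=1$. Let $y$ and $\tilde y$ be the rescaled increments of the two sequences. They lie in the compact subset $\{\hat p\ge\eta\}$ of $\mathcal P$. The rescaled increment from $x_0$ to $\tilde x_1$ is
\[
\big(y_1,\ y_2,\ \tilde y_3+(\tilde\varphi_0-\varphi_0)/\ve\big).
\]
The number $\zeta=\ve^2-\ve^4y_2/2+\mathrm i\ve^3y_1$ has argument $O(\ve)$, and so has $\tilde\zeta$. Since $\zeta/\tilde\zeta=e^{\mathrm i(\tilde\varphi_0-\varphi_0)}$ and $|\tilde\varphi_0-\varphi_0|\le2$, we get $\tilde\varphi_0-\varphi_0=O(\ve)$. The displayed point thus stays in a compact subset of $\mathcal P$, where $\hat p$ is bounded below.

Theorems \ref{T:main} and \ref{T:hidden} apply. Since $I_\infty\le I_1$, it remains to see that $I_\infty$ is positive definite. For $1\le i<k$, the statistics
\[
\Phi_i=(Y^1_{i+1}-2Y^1_i+Y^1_{i-1})^2,\qquad \Psi_i=Y^2_i-Y^2_{i-1}-(Y^1_i-Y^1_{i-1})^2
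\]
are functions of the tangent block. They form stationary sequences with a finite range of dependence, so their sums have variance $O(k)$. Their means are $\frac23(\sigma+v_1)^2$ and $\frac16(\sigma+v_1)^2-2v_2/c$. In any direction $u\ne0$, one of these means has a nonzero derivative. The Cram\'er--Rao inequality then bounds $u\cdot I_ku/k$ away from zero for large $k$.

\medskip
$\bullet$ \underline{Equations of order $\ell$.} Write $z=(z_0,\dots,z_{\ell-1})$ for the state, and let $\Sigma z=(z_1,\dots,z_{\ell-1},0)$. By induction on $r$, both $\Dr_{2r-1}$ and $\Dr_{2r}$ consist of the fields directed along the last $r$ components. So $z_r$ has weight $2(\ell-r)-1$. All the fields $\partial_\theta V_j$ lie in $\Dr_1$, and (H) holds with degrees $0$.

Put $\kappa_x(t,z)=z-e^{t\Sigma}x$. For $r<\ell-1$ and $j\ge1$ we have $\bar V_0\kappa_r=\kappa_{r+1}$ and $V_j\kappa_r=0$. Hence $\kappa_x$ is a chart, and (O)--1) holds. Condition (O)--2) is clear. The tangent process consists of a Brownian motion and its successive integrals. To first order in $v$, the covariance of this Brownian motion is $a(x,\theta_0+v)$. In particular $\hat p_x$ is a positive Gaussian density.

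Take two sequences as in (O)--3), and put $d_i=\Delta_\ve^{-1}(x_i-\tilde x_i)$. Their rescaled increments are bounded and $\Delta_\ve^{-1}e^{\ve^2\Sigma}\Delta_\ve=e^\Sigma$, so that $d_i=e^{i\Sigma}d_0+O(1)$. As $\pi d_i=0$, the polynomial $t\mapsto\pi e^{t\Sigma}d_0$, of degree less than $\ell$, is bounded at $\ell$ distinct integers. Hence $d_0$ is bounded. So is the rescaled increment from $x_0$ to $\tilde x_1$, and (O)--3) follows.

Finally, the tangent block is centered Gaussian. To first order in $v$ its covariance is $\Gamma\otimes a(x,\theta_0+v)$, where $\Gamma$ is a fixed invertible matrix of size $k-1+\ell$. Thus
\[
I_k(x)_{ll'}=\frac{k-1+\ell}2\,\tr\big(a^{-1}\partial_{\theta_l}a\;a^{-1}\partial_{\theta_{l'}}a\big)(x,\theta_0).
\]
The case $k=1$ and the limit of $I_k/k$ give the two assertions. \qed

\begin{thebibliography}{99}
\bibitem{Bec} C. Bechinger, R. Di Leonardo, H. L\"owen, C. Reichhardt, G. Volpe and G. Volpe. Active particles in complex and crowded environments. {\em Rev. Mod. Phys.} 88 (2016), 045006.
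\bibitem{Bel} A. Bella\"iche. The tangent space in sub-Riemannian geometry. In {\em Sub-Riemannian Geometry}, Progr. Math. 144, Birkh\"auser, 1996, 1--78.
\bibitem{vdB} J. van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. {\em Comm. Math. Phys.} 152 (1993), 161--166.
\bibitem{DS} S. Ditlevsen and A. Samson. Hypoelliptic diffusions: filtering and inference from complete and partial observations. {\em J. R. Stat. Soc. Ser. B} 81 (2019), 361--384.
\bibitem{Doh} G. Dohnal. On estimating the diffusion coefficient. {\em J. Appl. Probab.} 24 (1987), 105--114.
\bibitem{FO} M. Fukasawa and T. Ogihara. Malliavin calculus techniques for local asymptotic mixed normality and their application to hypoelliptic diffusions. {\em Bernoulli} 30 (2024).
\bibitem{GG} A. Gloter and E. Gobet. LAMN property for hidden processes: the case of integrated diffusions. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 104--128.
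\bibitem{GY} A. Gloter and N. Yoshida. Adaptive estimation for degenerate diffusion processes. {\em Electron. J. Stat.} 15 (2021), 1424--1472.
\bibitem{Gob} E. Gobet. Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. {\em Bernoulli} 7 (2001), 899--912.
\bibitem{Hab} K. Habermann. Small-time fluctuations for sub-Riemannian diffusion loops. {\em Probab. Theory Related Fields} 171 (2018), 617--652.
\bibitem{IBG} Y. Iguchi, A. Beskos and M. M. Graham. Parameter inference for degenerate diffusion processes. {\em Stochastic Process. Appl.} 174 (2024).
\bibitem{JS} J. Jacod and A. N. Shiryaev. {\em Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{Jeg} P. Jeganathan. On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. {\em Sankhy\=a Ser. A} 44 (1982), 173--212.
\bibitem{Kus} S. Kusuoka. Malliavin calculus revisited. {\em J. Math. Sci. Univ. Tokyo} 10 (2003), 261--277.
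\bibitem{KS2} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, Part II. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.
\bibitem{KS3} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, Part III. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987), 391--442.
\bibitem{Mum} D. Mumford. Elastica and computer vision. In {\em Algebraic Geometry and its Applications}, Springer, 1994, 491--506.
\bibitem{Nua} D. Nualart. {\em The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem{RS} L. P. Rothschild and E. M. Stein. Hypoelliptic differential operators and nilpotent groups. {\em Acta Math.} 137 (1976), 247--320.
\bibitem{She} S. Sheffield. {\em Random Surfaces}. Ast\'erisque 304, 2005.
\end{thebibliography}

\end{document}
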